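\documentclass[floatfix,nofootinbib,letterpaper,onecolumn]{revtex4}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Eq}[1]{(\ref{eq:#1})}
\newcommand{\Lem}[1]{Lem.~\ref{lem:#1}}
\newcommand{\Thm}[1]{Thm.~\ref{thm:#1}}
\newcommand{\Cor}[1]{Cor.~\ref{cor:#1}}
\newcommand{\Sec}[1]{\S \ref{sec:#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DW}{\Delta W}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\beq}[1]{\begin{equation}\label{eq:#1}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Questions}

\begin{document}
\title{Turnstile Flux on the Farey Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The flux through a minimizing and minimax pair of periodic orbits of a twist map is the difference between their actions. Meiss asked for a class of maps whose flux provably decreases down the Farey tree, and whether analytic maps always have this property asymptotically. We answer both questions. For the standard map with $k\ge 6$, and for every sufficiently deep single-well potential, each daughter has strictly less flux than both of its parents. For any $C^3$ twist map the same is true near a uniformly hyperbolic cantorus with one family of gaps. Analyticity does not suffice: we give an analytic map for which monotonicity fails infinitely often along the path to every irrational, and we show that failure is generic in a class of analytic maps with a golden invariant circle. We also order the cantori of the standard map for $k\ge6$. Their flux is strictly decreasing in the rotation number on $(0,\frac12)$, so that no cantorus, noble or otherwise, is a local minimum.
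\end{abstract}

\maketitle

\section*{}
\textbf{Chaotic orbits of an area-preserving map cross a partial barrier through its turnstile, and a model of transport begins by selecting the barriers with the smallest turnstiles. The usual rule is to descend the Farey tree of rotation numbers, because computations show that the flux falls at each step. Here that rule is proved for a class of maps that includes the strongly chaotic standard map. The proof identifies the decrease, up to a controlled error, as an area in phase space. It depends on hyperbolicity and on the arrangement of the gaps of the cantori, and the rule can fail for analytic maps when either ingredient is missing.}

\section{Introduction}\label{sec:Intro}

MacKay, Meiss and Percival \cite{MMP84}, and independently Bensimon and Kadanoff \cite{BK84}, showed that the area crossing a partial barrier in one iterate is a difference of actions. For a twist map this gives a flux $\DW(\omega)$ for each rotation number $\omega$. The barrier passes through a pair of periodic orbits when $\omega$ is rational, and through a cantorus or an invariant circle when it is not.

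The special role of cantori in this theory rests on a numerical observation about the standard map: the flux of each rational on the Farey tree is less than that of its two parents. In his survey \cite{Meiss15}, under the heading ``Cantori and Minimal Flux,'' Meiss asks for a category of twist maps in which this can be proved. He also asks whether the flux of an analytic map must be asymptotically monotone.

The general results that we know control the size of changes in $\DW$, but not their sign. Mather proved that $\DW$ is continuous at irrationals \cite{Mather86}, and there are moduli of continuity for the closely related Peierls barrier \cite{Mather87,MR13}. The closest earlier work is that of Chen and Meiss \cite{CM89}, who computed the flux explicitly for the sawtooth map, which is piecewise linear and discontinuous. Polterovich \cite{Pol88} and MacKay \cite{MacKay24} study a different problem, the behavior of flux under deformations of a given curve. Recently Shi and Xue \cite{SX26} used the hyperbolicity of minimizing orbits to prove that Aubry's devil's staircase is complete; their estimates concern the minimal action and not the minimax.

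In \Sec{Periodic} we give an explicit criterion for strict decrease along every edge of the tree (\Thm{Farey}). It holds near a single-well anti-integrable limit, and for the standard map when $k\ge6$. In \Sec{Cantori} we show that for the same values of $k$ the flux through cantori is strictly monotone between consecutive half-integers (\Thm{Cantori}). Computations at large $k$ go back to \cite{CMP87}, see also \cite{Meiss92}; what we claim here is the theorem, and not the suggestion that noble cantori may lose their special status. In \Sec{Hyperbolic} we drop all largeness assumptions and prove asymptotic monotonicity at any hyperbolic cantorus with one family of gaps (\Thm{Hyperbolic}). Finally, \Sec{Analytic} answers the question about analytic maps in the negative (Thms.~\ref{thm:Double} and~\ref{thm:Generic}).

The main tool is an exact formula, \Eq{Identity}, comparing a daughter with a parent. It uses the decomposition of a daughter orbit into segments of its parents' types, in either order. That decomposition is familiar from MacKay's renormalization of commuting pairs \cite{MacKay83}.

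\section{Twist Maps}\label{sec:Twist}

Let $h(x,x')$ be a $C^3$ function with $h(x+1,x'+1)=h(x,x')$ and $\partial_1\partial_2h\le-\kappa<0$. It generates an exact twist map through $y=-\partial_1h$, $y'=\partial_2h$. Orbits correspond to \textit{configurations} $x=\{x_t\}$ that are stationary for the action $\sum h(x_t,x_{t+1})$. In the Frenkel--Kontorova case,
\beq{FK}
	h(x,x')=\tfrac12(x'-x)^2+V(x),
\eeq
stationarity means $x_{t+1}-2x_t+x_{t-1}=V'(x_t)$. The standard map has
\beq{Std}
	V(x)=\tfrac{k}{4\pi^2}\cos(2\pi x).
\eeq

\subsection{Minimizing Orbits and Flux}\label{sec:Flux}

For a rational $a=p/q$ in lowest terms, let
\[
	\cX_a=\{x: x_{t+q}=x_t+p\},\qquad W_a(x)=\sum_{t=0}^{q-1}h(x_t,x_{t+1}).
\]
A configuration is \textit{minimal} if each finite segment minimizes the action with its ends fixed. We write $x\vee y$ and $x\wedge y$ for the pointwise maximum and minimum, and use the following facts from Aubry--Mather theory \cite{ALD83,Bangert88}.
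\begin{itemize}
\item[(A1).] $W_a(x\vee y)+W_a(x\wedge y)\le W_a(x)+W_a(y)$. This also holds when $p$ and $q$ are not coprime.
\item[(A2).] $W_a$ has minimizers. They are minimal, and distinct minimizers are strictly ordered. Each has the form $x_t=\chi(tp)$, where $\chi:\bZ\to\bR$ is strictly increasing and $\chi(i+q)=\chi(i)+1$.
\item[(A3).] A minimal configuration has a rotation number $\omega$, with $|x_t-x_s-(t-s)\omega|\le1$. Pointwise limits of minimal configurations are minimal. For irrational $\omega$, the set $\cM_\omega$ of minimal configurations with rotation number $\omega$ is strictly ordered.
\end{itemize}

Take a minimizer and its next translate,
\beq{LR}
	l^a_t=\chi(tp-1),\qquad r^a_t=\chi(tp).
\eeq
The flux is the action of the minimax orbit less that of the minimizer:
\beq{Flux}
	\DW(a)=\inf_\Gamma\,\max_{x\in\Gamma}W_a(x)-\min W_a ,
\eeq
where $\Gamma$ ranges over paths in $\cX_a$ from $l^a$ to $r^a$. By (A1), the \textit{truncation} $x\mapsto(x\vee l^a)\wedge r^a$ does not increase $W_a$, so paths may be confined to the order interval $[l^a,r^a]$. Concatenating translates of a path and truncating shows that \Eq{Flux} does not depend on the choice of minimizer. For the same reason, it is unchanged if $r^a$ is replaced by $l^a+1$ or $l^a+2$.

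Mather \cite{Mather86} proved that for irrational $\omega$ the limit
\beq{Mather}
	\DW(\omega)=\lim_{a\to\omega}\DW(a)
\eeq
exists, and that it vanishes exactly when there is a rotational invariant circle with rotation number $\omega$. Otherwise it is the flux through the cantorus.

\subsection{Itineraries and the Farey Tree}\label{sec:Farey}

The \textit{itinerary} of $x$ is the sequence of integer parts $\fl{x_t}$. When a minimizer avoids the integers, we normalize \Eq{LR} so that $\chi(-1)<0<\chi(0)$. Then $\fl{\chi(i)}=\fl{i/q}$, and consequently
\beq{Itinerary}
	l^a_0<0<r^a_0,\qquad \fl{l^a_t}=\fl{r^a_t}=\fl{ta}\quad\mbox{when } q\nmid t .
\eeq

Each noninteger rational $d=p_d/q_d$ is the daughter of two parents $a<d<b$, with $p_d=p_a+p_b$, $q_d=q_a+q_b$ and $p_dq_a-p_aq_d=1$. The inequality that we seek is
\beq{Monotone}
	\DW(d)<\min\{\DW(a),\DW(b)\}.
\eeq
Replacing $h(x,x')$ by $h(-x,-x')$ reverses rotation numbers and preserves the hypotheses of Thms.~\ref{thm:Farey} and~\ref{thm:Hyperbolic}. It will therefore be enough to treat the lower parent $a$.

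Define $(\tau x)_t=x_{t+q_a}-p_a$. On the translates of a minimizer of $W_d$, this raises the argument of $\chi$ by one. Since $q_d\ge2$,
\beq{Shift}
	\tau l^d=r^d,\qquad (\tau r^d)_0-l^d_0\le1,\qquad r^d_0-(\tau^{-1}l^d)_0\le1 .
\eeq
In addition,
\beq{SameWord}
	\fl{td}=\fl{ta}\quad\mbox{for } 0<|t|<q_a ,
\eeq
because $ta$ is at least $1/q_a$ from the integers while $|t|(d-a)<1/q_d$. Thus the first $q_a$ steps of a period of the daughter follow the itinerary of the parent, and so do the last $q_a$ steps.

\section{Flux Through Periodic Orbits}\label{sec:Periodic}

In this section $h$ has the form \Eq{FK}. We assume that there is a closed interval $I\subset(0,1)$ with two properties.
\begin{itemize}
\item[(H1).] Every periodic minimizer takes its values in the \textit{wells} $I+\bZ$.
\item[(H2).] On $I$ we have $V''\ge D-2>0$ and $|V'''|\le B$.
\end{itemize}
Define $\mu\in(0,1)$ and $L$ by
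\beq{MuL}
	\mu+\mu^{-1}=D,\qquad L=\frac{B\mu^2}{(1-\mu)(1-\mu^2)} .
\eeq

\subsection{Reduction to One Variable}\label{sec:Reduction}

Let $A$ be a tridiagonal matrix indexed by $1\le t\le n-1$, with diagonal entries at least $D$ and off-diagonal entries $-1$. Its inverse is positive. The maximum principle, comparing with constant diagonal $D$, gives
\beq{Green}
	\frac1{A_{tt}}\le A^{-1}_{tt}\le\frac{\mu}{1-\mu^2},\qquad
	A^{-1}_{t,1}\le\mu^t,\qquad A^{-1}_{t,n-1}\le\mu^{n-t},
\eeq
and Cramer's rule gives $A^{-1}_{1,n-1}=1/\det A$.

Extend $V|_I$ to a $C^2$ function $\tilde V$ on $\bR$ whose second derivative is constant on each side of $I$. For $a=p/q$ and $u,v\in\bR$, set
\[
	H_a(u,v)=\min_{x_0=u,\;x_q=v+p}\left[\sum_{t=0}^{q-1}\tfrac12(x_{t+1}-x_t)^2
		+\sum_{t=1}^{q-1}\tilde V(x_t-\fl{ta})\right].
\]
The bracket is convex, and uniformly so in the interior variables. Hence $H_a$ is convex and $C^2$, and the minimum is attained at the only stationary segment, which we call the \textit{$a$-segment with ends $(u,v)$}. Its Hessian $A$ is of the type just described. Each interior point $x_t$ therefore increases with $u$ and $v$, at rates at most $\mu^t$ and $\mu^{q-t}$. Since $\partial_1H_a=u-x_1$,
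\[
	j_a(u,v)\equiv-\partial_1\partial_2H_a=1/\det A>0 ,
\]
with $j_a=1$ when $q=1$. For segments that stay in the wells, $j_a\,du\,dv$ is the area element of phase space. The derivative of $\log\det A$ with respect to $A_{tt}$ is $A^{-1}_{tt}$, and $\tilde V''$ has Lipschitz constant $B$. Summing over $t$ with \Eq{Green} gives
\beq{Distortion}
	|\log j_a(u,v)-\log j_a(u',v')|\le L\,(|u-u'|+|v-v'|).
\eeq

Let $X^a(x)\in\cX_a$ be the periodic extension of the $a$-segment with ends $(x,x)$, and put
\[
	F_a(x)=V(x)+H_a(x,x).
\]
By \Eq{Itinerary}, (H1) and uniqueness, $X^a(l^a_0)=l^a$ and $X^a(r^a_0)=r^a$. For $l^a_0\le x\le r^a_0$ the configuration $X^a(x)$ lies between these two, so its interior points are in the wells and its action is $F_a(x)$. Any $z\in[l^a,r^a]$ has its interior points in the same wells, so $W_a(z)\ge F_a(z_0)$. It follows that
\beq{Reduced}
	\DW(a)=\max_{[l^a_0,r^a_0]}F_a-\min W_a,\qquad
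	\min_{[l^a_0,r^a_0]}F_a=F_a(l^a_0)=F_a(r^a_0)=\min W_a .
\eeq
Note that $F_a$ is strictly convex on $I-1$ and on $I$, where its critical points are $l^a_0$ and $r^a_0$, respectively.

\subsection{Parents and Daughters}\label{sec:Parents}

Let $a$ be the lower parent of $d$. In this subsection we abbreviate $l=l^d_0$, $r=r^d_0$ and $j=j_a$. Define
\[
	Z(x)=(\tau X^d(x))_0,\qquad Y(x)=(\tau^{-1}X^d(x))_0 .
\]
By \Eq{SameWord}, the first $q_a$ steps of $X^d(x)$ form the $a$-segment with ends $(x,Z)$. Its last $q_a$ steps are a translate of the $a$-segment with ends $(Y,x)$. The derivative of an action with respect to an end depends only on the adjacent step, so
\[
	F_d'(x)=V'(x)+\partial_1H_a(x,Z(x))+\partial_2H_a(Y(x),x).
\]
The same expression with $Y=Z=x$ is $F_a'(x)$. Thus the difference $\Phi=F_a-F_d$ obeys
\beq{Identity}
	\Phi'(x)=\int_x^{Z(x)}j(x,v)\,dv-\int_{Y(x)}^{x}j(u,x)\,du .
\eeq
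The limits $Y$ and $Z$ vary slowly. Indeed, \Eq{Shift} and \Eq{Green} give
\beq{YZ}
\begin{aligned}
	&Z(l)=r,\qquad Y(r)=l,\qquad 0<Y',Z'\le\eps\equiv\mu^{q_a}+\mu^{q_b},\\
	&Z(r)-l\le1,\qquad r-Y(l)\le1 .
\end{aligned}
\eeq
Although $j$ is exponentially small in $q_a$, only its relative variation will matter.

\begin{thm}[Farey Monotonicity]\label{thm:Farey}
Suppose that (H1) and (H2) hold, and that
\beq{Criterion}
	\mu<\tfrac14,\qquad 2(\mu+\mu^2)e^{L}<1 .
\eeq
Then every daughter on the Farey tree has strictly less flux than each of its parents.
\end{thm}

\begin{proof}
Set $K=1$ if $q_a=1$ and $K=e^L$ otherwise. By \Eq{Distortion}, the values of $j$ at two points with $|u-u'|+|v-v'|\le1$ have ratio at most $K$. In either case \Eq{Criterion} implies $2\eps K<1$.

First we show that $[l,r]\subset[l^a_0,r^a_0]$. At $x=l$, the first integral in \Eq{Identity} is over an interval of length $r-l$, and the second is over one of length at most $\eps(r-l)$. By \Eq{YZ} the points involved are within distance one of each other, so $\Phi'(l)>0$. Since $F_d'(l)=0$, we have $F_a'(l)>0$, and convexity on $I-1$ gives $l^a_0<l$. At $x=r$ the two integrals exchange roles. Hence $F_a'(r)<0$ and $r<r^a_0$.

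Let $m$ maximize $F_d$ on $[l,r]$. It is an interior point, since $l$ and $r$ are strict local minima. By \Eq{Reduced}, $\DW(a)$ is at least $F_a(m)-F_a(l)$ and at least $F_a(m)-F_a(r)$. Therefore
\beq{Gain}
	\DW(a)-\DW(d)\ge\Phi(m)-\min\{\Phi(l),\Phi(r)\}.
\eeq
Write $\alpha=m-l$, $\beta=r-m$, and
\[
	R=\int_l^m\!\!\int_m^r j(u,v)\,dv\,du>0 .
\]

Suppose that $\alpha\le\beta$, and integrate \Eq{Identity} from $l$ to $m$. The triangle $l<u<v<m$ appears in both terms and cancels. Since $Z\ge r$, what remains of the first term is at least $R$. Thus
\[
	\Phi(m)-\Phi(l)\ge R-S,\qquad S=\int_l^m\!\!\int_{Y(v)}^{l}j(u,v)\,du\,dv .
\]
Map $v\in[l,m]$ to $v'=m+(v-l)\beta/\alpha\in[m,r]$, so that $|v-v'|\le\beta$. For $u\in[Y(v),l]$ and $u'\in[l,m]$ we have $|u-u'|+|v-v'|\le r-Y(l)\le1$. Moreover, $l-Y(v)\le\eps(r-l)\le2\eps\beta$. Consequently,
\[
	S\le 2\eps\beta\int_l^m\frac K\alpha\int_l^m j(u',v')\,du'\,dv=2\eps KR .
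\]

If $\alpha>\beta$, integrate from $m$ to $r$ instead. Since $Y\le l$, this gives
\[
	\Phi(m)-\Phi(r)\ge R-\int_m^r\!\!\int_r^{Z(u)}j(u,v)\,dv\,du .
\]
Map $u\in[m,r]$ affinely onto $[l,m]$, and use $Z(r)-l\le1$ and $Z(u)-r\le2\eps\alpha$. The last integral is again at most $2\eps KR$. In both cases \Eq{Gain} yields $\DW(a)-\DW(d)\ge(1-2\eps K)R>0$.
\end{proof}

No symmetry of $V$ was used. In particular, the theorem applies near the anti-integrable limit \cite{AA90} of any potential with a single deepest well.

\begin{cor}[Deep Wells]\label{cor:Deep}
Let $V_0$ be $C^3$ with period one, and suppose that it has one global minimum per period, which is nondegenerate. For all large $\lambda$, the map \Eq{FK} with $V=\lambda V_0$ satisfies \Eq{Monotone} on the whole tree.
\end{cor}

\begin{proof}
Put the minimum at $\frac12$, and choose $I$ around it with $V_0''>0$ on $I$. By (A3), a minimizer has $|x_{t+1}-2x_t+x_{t-1}|\le2$. Moving $x_t$ to the nearest point of $\frac12+\bZ$ raises the quadratic part of the action by at most $\frac54$. Hence $V_0(x_t)-\min V_0\le5/(4\lambda)$, which gives (H1) for large $\lambda$. Both $\mu$ and $L$ are $O(1/\lambda)$, so \Eq{Criterion} holds.
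\end{proof}

\subsection{The Standard Map}\label{sec:Standard}

It is well known that the minimizing orbits of \Eq{Std} stay where $V$ is convex when $k$ is large \cite{Goroff85}. We need a quantitative version, which comes from reversibility.

The reflection $\bar x_t=-x_{-t}$ preserves $\cX_a$ and $W_a$. Let $x$ be a minimizer. After a translation and perhaps a reflection, any chosen point of it becomes $x_0=\rho\in[0,\frac12]$. For $k>2$ the second variation excludes $\rho=0$. By (A2), $\delta=x-\bar x$ is then positive at every time. Stationarity at $t=1$ gives $\delta_0+\delta_2\le(k+2)\delta_1$, and so
\[
	x_1+x_{-1}=\delta_1\ge\frac{2\rho}{k+2}.
\]
Stationarity at $t=0$ now implies
\[
	k\,\frac{\sin 2\pi\rho}{2\pi\rho}\le\frac{2(k+1)}{k+2}.
\]
If $\rho\le\frac38$, the left side exceeds $0.3k$, which exceeds the right side when $k\ge6$. Thus for $k\ge6$, (H1) and (H2) hold with
\beq{StdConstants}
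	I=[\tfrac38,\tfrac58],\qquad D-2=\frac{k}{\sqrt2}=\frac{(1-\mu)^2}{\mu},\qquad B=2\pi(D-2).
\eeq
Here $D>6+\frac16$, so that $\mu<\frac16$ and $L=2\pi\mu/(1+\mu)<0.9$. Since $\frac7{18}e^{0.9}<0.96$, the criterion \Eq{Criterion} is met. We have proved the following.

\begin{cor}[Standard Map]\label{cor:Standard}
For every $k\ge6$, the standard map satisfies \Eq{Monotone} on the whole Farey tree.
\end{cor}

\section{Flux Through Cantori}\label{sec:Cantori}

We continue with the standard map for $k\ge6$. By \Cor{Standard} and \Eq{Mather}, each periodic flux exceeds that of every cantorus below it on the tree. One might then expect the local minima of $\DW$ to be at cantori. To see that they are not, we compare cantori with each other.

Reversibility gives $X^a_{-t}(x)=-X^a_t(-x)$. Hence $F_a$ is even, $l^a_0=-r^a_0$ with $\frac38<r^a_0\le\frac12$, and
\beq{FPrime}
	F_a'(x)=V'(x)+2x-X^a_1(x)+X^a_1(-x).
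\eeq
On $(0,\frac14]$ this is negative, since $V'(x)+2x<0$ there and $X^a_1$ is increasing. On $[\frac14,\frac12]$ the function $F_a$ is strictly convex. So for every rational $a$,
\beq{Unimodal}
	F_a'<0 \mbox{ on } (0,r^a_0),\qquad \DW(a)=F_a(0)-F_a(r^a_0).
\eeq

\begin{thm}[Ordering of Cantori]\label{thm:Cantori}
For the standard map with $k\ge6$ and irrationals $0<\omega<\hat\omega<\frac12$,
\[
	\DW(\omega)>\DW(\hat\omega).
\]
\end{thm}

\begin{proof}
Let $n$ be the first positive time at which $\fl{t\omega}\neq\fl{t\hat\omega}$; then $n\ge3$. Take rationals $s\to\omega$ and $\hat s\to\hat\omega$, and write $X=X^s$ and $\hat X=X^{\hat s}$. We consider only $|x|\le\rho\equiv\min\{r^s_0,r^{\hat s}_0\}$, so that both configurations lie in the wells at times $1,\ldots,n$.

The difference $\delta_t=\hat X_t(x)-X_t(x)$ satisfies $\delta_0=0$, $\delta_n\ge\frac34$, and
\[
	\delta_{t+1}+\delta_{t-1}=(2+c_t)\delta_t,\qquad
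	c_t=\int_0^1V''(X_t+\sigma\delta_t)\,d\sigma,\qquad 0<t<n .
\]
Let $A$ be the matrix of \Sec{Reduction} with diagonal $2+c_t$. Then
\beq{GLower}
	g(x)\equiv\delta_1=\frac{\delta_n}{\det A}\ge\tfrac34(k+2)^{1-n},
\eeq
and \Eq{FPrime} gives
\beq{GDifference}
	F_{\hat s}'(x)-F_s'(x)=g(-x)-g(x).
\eeq
We will show that this is positive for $x>0$ by estimating
\beq{LogG}
	(\log g)'=\frac{\delta_n'}{\delta_n}-A^{-1}_{11}c_1'-\sum_{t=2}^{n-1}A^{-1}_{tt}c_t' .
\eeq
For $1\le t\le n$, both $X_t'$ and $\hat X_t'$ lie in $(0,\mu^t+o(1)]$, since the periods tend to infinity. Put $E=[(1-\mu)(1-\mu^2)]^{-1}\ge1$. Using \Eq{Green} and $B>26.6$, we find that the first and third terms of \Eq{LogG} total at most
\beq{Errors}
	\tfrac43\mu^3+EB\mu^3+o(1)\le(0.051+E)B\mu^3+o(1).
\eeq

The middle term has a sign. Reversibility means that $\chi(-1-i)=-\chi(i)$ for $s=p/q$. Since $p\le q-1-p$, we have $r^s_1=\chi(p)\le\chi(q-1-p)=1-r^s_1$. Therefore $\xi=X_1(x)-\frac12$ lies in $[-\frac18,0]$, and $V'(X_1)\ge k\xi$. Stationarity at $t=1$, together with $X_2\le\frac58$, gives
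\[
	(k+2)\xi\le2\xi+V'(X_1)=X_2+x-1\le x-\tfrac38 .
\]
The same bounds hold for $\hat X_1$, and so for all points between $X_1$ and $\hat X_1$. At those points, concavity of the sine gives
\[
	V'''=2\pi k\sin(2\pi|\xi|)\ge8B|\xi|\ge\frac{B\max\{3-8x,0\}}{k+2}.
\]
By \Eq{Green}, each of $X_1'$, $\hat X_1'$ and $A^{-1}_{11}$ is at least $1/(k+2)$. Hence
\beq{MainTerm}
	A^{-1}_{11}c_1'\ge\frac{B(3-8x)}{(k+2)^3}.
\eeq
For $\mu<\frac16$, \Eq{StdConstants} implies
\[
	(k+2)\mu=\sqrt2\,[1-(2-\sqrt2)\mu+\mu^2]\le\sqrt2\,(1-0.41\mu).
\]
Also $(1-0.41\mu)^3\le1/E$, because the difference exceeds $\mu(0.23-1.51\mu+\mu^2)>0$. Thus $3/(k+2)^3\ge1.06E\mu^3$.

Now average \Eq{LogG} over $[-x,x]$. The part of \Eq{MainTerm} that is odd in $x$ drops out. By \Eq{Errors}, the average is at most $-(0.06E-0.051)B\mu^3+o(1)$. So with $\eta=0.008B\mu^3$, and $s,\hat s$ close enough to their limits,
\beq{GOrder}
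	g(-x)-g(x)\ge2\eta x\,g(x),\qquad 0\le x\le\rho .
\eeq
If $\rho$ were $r^s_0$, then \Eq{GDifference} would give $F_{\hat s}'(\rho)>0$, contrary to \Eq{Unimodal}. So $\rho=r^{\hat s}_0$, and
\[
	\DW(s)-\DW(\hat s)\ge[F_s(0)-F_s(\rho)]-[F_{\hat s}(0)-F_{\hat s}(\rho)]
	=\int_0^\rho[g(-x)-g(x)]\,dx .
\]
By \Eq{GLower}, \Eq{GOrder} and $\rho>\frac38$, this has a positive lower bound that depends only on $k$ and $n$. The result follows from \Eq{Mather}.
\end{proof}

The symmetries of the standard map give $\DW(\omega)=\DW(-\omega)=\DW(\omega+1)$. Hence $\DW$ has no local minimum at any irrational. Its infimum over all rotation numbers is the limit as $\omega\uparrow\frac12$ through irrationals, and this value is attained neither by a cantorus nor by a periodic pair.

The infimum is the area of a separatrix lobe. To see this, take rationals $s\uparrow\frac12$ along which $\DW(s)$ tends to it. The orbits $X^s(0)$ and $r^s$ differ by at most $\mu^{|t|}$ for $|t|\le q/2$, so their action difference converges to that of any limiting pair. By \Eq{Itinerary} the limiting orbits have the itinerary of $r^{1/2}$ for $t<0$ and of $l^{1/2}$ for $t>0$. By \Eq{Green} they are homoclinic to the $(1,2)$ saddle. Their action difference is the lobe area of that resonance \cite{MMP84,Meiss15}.

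\section{Hyperbolic Cantori}\label{sec:Hyperbolic}

Deep in the tree both parents have long periods, and the factor $\eps$ in \Eq{YZ} is small however weak the hyperbolicity. This leads to an asymptotic result for a general generating function.

\begin{thm}[Asymptotic Monotonicity]\label{thm:Hyperbolic}
Let $h$ be as in \Sec{Twist} and let $\omega$ be irrational. Suppose that the orbits of $\cM_\omega$ form a uniformly hyperbolic cantorus whose gaps are all iterates of a single gap. Then $\omega$ has a neighborhood such that \Eq{Monotone} holds whenever both parents lie in it. In particular, the flux is eventually strictly decreasing along the Farey path to $\omega$.
\end{thm}

The single variable $x_0$ must now be replaced by a block of fixed length. We first establish substitutes for (H1) and (H2).

\subsection{Coding and Shadowing}

Choose the origin of $x$ inside a gap. By (A3) and compactness, minimal configurations with rotation number near $\omega$ stay a fixed distance from $\bZ$. Itineraries therefore pass to limits. Between any two configurations of $\cM_\omega$ there is a gap, and some iterate of that gap contains an integer. So distinct elements of $\cM_\omega$ have distinct itineraries. A second use of compactness gives the following.

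\begin{lem}[Coding]\label{lem:Coding}
For each $\epsilon>0$ there are $T\ge1$ and a neighborhood of $\omega$ with this property. If two minimal configurations have rotation numbers in the neighborhood and the same itinerary for $|t-t_0|<T$, then they differ by less than $\epsilon$ at time $t_0$.
\end{lem}

In view of \Eq{Itinerary}, it also follows that $l^s$ and $r^s$ converge pointwise, as the rational $s$ tends to $\omega$, to configurations $l<r$ in $\cM_\omega$.

\begin{lem}[Shadowing]\label{lem:Tube}
There are constants $\rho>2\rho_1>0$, $C$ and $\theta<1$ such that the following holds for every finite segment of a minimal configuration $z$ with rotation number near $\omega$. For ends $(u,v)$ within $\rho_1$ of those of $z$, there is exactly one stationary segment within $\rho$ of $z$. It lies within $\rho/2$ of $z$, and has the least action among segments within $\rho$ of $z$ with the same ends. Its derivative with respect to an end is at most $C\theta^n$ at a distance of $n$ steps from that end. Its action $H(u,v)$ has first and second derivatives bounded by $C$, and $j=-\partial_1\partial_2H$ satisfies $j>0$ and $|\nabla\log j|\le C$.
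\end{lem}

\begin{proof}
Uniform hyperbolicity is equivalent to a uniform bound on the inverse, in $\ell^2$, of the second variation of the action \cite{AMB92}. Since the orbits are minimal, the second variation on $\cM_\omega$ is at least some $\gamma>0$.

Fix $N$. By compactness, the second variation is at least $\frac34\gamma$ on windows of length $N$ along any segment within $\rho$ of $z$, provided that $\rho$ is small and the rotation number is near $\omega$. Localizing a tridiagonal quadratic form with a partition of unity $\sum\phi_i^2=1$ at scale $N$ costs $O(N^{-2})$. So for $N$ large, the Hessian $A$ of any such segment, with ends fixed, is at least $\gamma/2$.

The action is thus strictly convex within $\rho$ of $z$, which gives uniqueness and minimality. A tridiagonal matrix with spectrum in a fixed compact subinterval of $(0,\infty)$ satisfies $|A^{-1}_{st}|\le C\theta^{|s-t|}$ \cite{DMS84}. Starting from $z$, the implicit function theorem then continues the stationary segment to all ends within a uniform distance $\rho_1$, with the stated bounds. Finally, Cramer's rule gives $j=\prod_t|\partial_1\partial_2h(x_t,x_{t+1})|/\det A$. Its logarithmic derivatives are bounded by geometric series, as in \Eq{Distortion}.
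\end{proof}

\subsection{Comparison of Minimax Levels}

\begin{proof}[Proof of \Thm{Hyperbolic}]
Fix $T$ from \Lem{Coding} with $\epsilon=\rho_1/2$. We let both parents tend to $\omega$, so that $q_a,q_b\to\infty$. Constants are uniform in this limit.

For $s\in\{a,d\}$, apply \Lem{Tube} to $r^s$ on the times $[T,q_s-T]$. Let $H_s(u,v)$ now denote the action of the segment with ends $u$ and $v+p_s$. By \Eq{Itinerary} and \Lem{Coding}, $l^s$ is within $\rho_1/2$ of $r^s$ at these times. Both $H_a$ and $H_d$ are therefore defined on a fixed rectangular neighborhood $Q$ of $[l_T,r_T]\times[l_{-T},r_{-T}]$. For a block $X=(X_{-T},\ldots,X_T)$, set
\[
	F_s(X)=\sum_{t=-T}^{T-1}h(X_t,X_{t+1})+H_s(X_T,X_{-T}).
\]
This is the action of an element of $\cX_s$ that depends continuously on $X$. Every $x\in[l^s,r^s]$ with block $X$ has $W_s(x)\ge F_s(X)$. We use the symbols $l^s$ and $r^s$ for their blocks as well.

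Consider the segment that defines $H_d(u,v)$. By \Eq{SameWord} and \Lem{Coding}, its part on $[T,q_a-T]$ is within $\rho$ of $r^a$. So is its part on $[q_b+T,q_d-T]$, after translation by $(-q_b,-p_b)$. Call the ends of these two parts $(u,Z+p_a)$ and $(Y,v+p_a)$. The distances from the times $q_a-T$ and $q_b+T$ to both ends of the long segment tend to infinity. Hence \Lem{Tube} and \Eq{Shift} give
\[
	Z=r_{-T}+o(1),\qquad Y=l_T+o(1),
\]
uniformly on $Q$. The two parts are thus the segments that define $H_a(u,Z)$ and $H_a(Y,v)$. Exactly as in \Eq{Identity}, the difference $\Phi=H_a-H_d$ satisfies
\[
	\partial_u\Phi=\int_v^Zj_a(u,v')\,dv',\qquad
	\partial_v\Phi=-\int_Y^uj_a(u',v)\,du' .
\]
On $Q$ the function $j_a$ is within a constant factor of its maximum $J$, and $J$ is bounded. Therefore
\[
	\Phi=\mathrm{const}+\psi+o(J),\qquad
	\psi(u,v)=\int_{l_T}^u\int_v^{r_{-T}}j_a(u',v')\,dv'\,du' .
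\]
At the block $l^d$ we have $\psi=o(J)$, $F_d=\min W_d$ and $F_a\ge\min W_a$. It follows that
\beq{BlockCompare}
	F_d(X)-\min W_d\le F_a(X)-\min W_a-\psi(X_T,X_{-T})+o(J).
\eeq
On the box $[l^a,r^a]$ we have $\psi\ge-o(J)$. It remains to find a nearly optimal path on whose high part $\psi$ is of order $J$.

Choose a path of blocks in this box from $l^a$ to $r^a$ on which $F_a-\min W_a\le\DW(a)+o(J)$. Following Angenent \cite{Angenent88} and Gol\'e \cite{Gole92}, deform it by the flow $\dot X=-\nabla F_a$ for unit time. The mixed derivatives of $F_a$ are nonpositive, and $l^a$ and $r^a$ are critical points. So the flow preserves the box and the ends of the path, and it does not increase $F_a$. Both $e=X-l^a$ and $e=r^a-X$ satisfy
\[
	\dot e_t\ge-Ce_t+\kappa(e_{t-1}+e_{t+1}),
\]
where terms outside the block are omitted. Since $T$ is fixed, every component of $e$ at time one is at least a fixed multiple of its largest initial component.

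There is no invariant circle with rotation number $\omega$, as its orbits would be minimal. By \Eq{Mather}, $\DW(a)$ is bounded away from zero. Suppose that a point of the deformed path has $F_a-\min W_a\ge\frac12\DW(a)$. Its initial point did as well, and so was a definite distance from both $l^a$ and $r^a$. At time one, $X_T-l^a_T$ and $r^a_{-T}-X_{-T}$ are then bounded away from zero. Hence $\psi\ge cJ$ at this point, for a constant $c>0$.

By \Eq{BlockCompare}, along the whole deformed path
\[
	F_d-\min W_d\le\max\{\tfrac12\DW(a),\ \DW(a)-cJ\}+o(J).
\]
Join $l^d$ to $l^a$, and $r^a$ to $r^d$, by straight lines. These have length $o(1)$, so $F_d-\min W_d=o(1)$ on them. The result is an admissible path in \Eq{Flux} for $d$, and it shows that eventually $\DW(d)<\DW(a)$.
\end{proof}

\section{Analytic Maps}\label{sec:Analytic}

Analyticity cannot replace the hypotheses of \Thm{Hyperbolic}. Our first example has hyperbolic cantori with two families of gaps, and the second has an invariant circle.

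\subsection{Two Families of Gaps}

Let $\DW_2$ be the flux for \Eq{FK} with
\beq{Double}
	V(x)=\tfrac{k}{16\pi^2}\cos(4\pi x),\qquad k\ge6 .
\eeq
In this subsection $\DW$ and $W$ refer to the standard map. The substitution $z=2x$ turns the action for \Eq{Double} into one quarter of the standard action. The map is thus a double cover of the standard map, but doubling the rotation number reverses some edges of the tree.

\begin{thm}[Failure on Every Path]\label{thm:Double}
Let $d$ have an even denominator $q_d\ge4$, and let $s$ be its parent with the larger denominator. Then $\DW_2(d)>\DW_2(s)$. Consequently, the flux for \Eq{Double} increases infinitely often along the Farey path to every irrational.
\end{thm}

\begin{proof}
Since $q_s$ is odd, $2s=2p_s/q_s$ is in lowest terms, and $\DW_2(s)=\frac14\DW(2s)$.

Write $n=q_d/2$, so that $2d=p_d/n$ in lowest terms. For $x\in\cX_d$, the configuration $z=2x$ has period $2n$. Let $W^{(2)}(z)$ be its standard action over that period, and put $z^*_t=z_{t+n}-p_d$. Both $z\vee z^*$ and $z\wedge z^*$ belong to $\cX_{2d}$, and (A1) gives
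\[
	W^{(2)}(z)\ge W_{2d}(z\vee z^*)+W_{2d}(z\wedge z^*).
\]
In particular, $\min W^{(2)}=2\min W_{2d}$. Any path from a minimizer $z$ to $z+2$ contains a point with $z_0\in\bZ$. There, one of $z\vee z^*$ and $z\wedge z^*$ has an integer at time zero. After translation and truncation, \Sec{Reduction} shows that its action is at least $F_{2d}(0)$. By \Eq{Unimodal}, $\DW_2(d)\ge\frac14\DW(2d)$.

Now $|p_dq_s-2p_sn|=1$ and $n<q_s$, so $2d$ is a \textit{parent} of $2s$. By \Cor{Standard}, $\DW(2d)>\DW(2s)$, which proves the inequality.

On a Farey path, the predecessor of $d$ is the parent with the larger denominator. Exactly one of $q_a,q_b,q_d$ is even. On the path to an irrational, both ends of the Farey interval are replaced infinitely often, so even denominators occur infinitely often.
\end{proof}

The estimate of \Sec{Standard} uses only ordering and reversibility, so it applies to $\cM_\omega$ too. For $k\ge6$ the standard cantori thus lie in the wells and are uniformly hyperbolic. By \Eq{Green} their orbits are determined by their itineraries, so every gap has an iterate that contains an integer. The cantori of \Eq{Double} are therefore hyperbolic with two families of gaps, those of $x=0$ and $x=\frac12$. Hence the assumption of a single family cannot be dropped from \Thm{Hyperbolic}. Cantori with several families are studied in \cite{BM93}.

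\subsection{An Invariant Circle}

The failure does not depend on a symmetry. Let $\omega=(3-\sqrt5)/2$, the inverse square of the golden mean, whose Farey path is $\frac12,\frac13,\frac25,\frac38,\ldots$. Let $\cB$ be the Banach space of real functions of period one that are analytic for $|\mathrm{Im}\,x|<1$ and continuous on the closed strip, with the sup norm. For $G\in\cB$ set
\beq{Family}
	h_G(x,x')=\tfrac12(x'-x)^2+w(x'-x)\,G(x),\qquad w(v)=\sin^4\pi(v-\omega).
\eeq
Let $\cB_0$ be an open ball about zero so small that $\partial_1\partial_2h_G\le-\frac12$ and $|G|\le1/(4\pi^2)$ for real arguments. Each $G\in\cB_0$ gives an analytic twist map for which the circle $y=\omega$ is invariant and rigidly rotated.

\begin{thm}[Generic Failure]\label{thm:Generic}
For a residual set of $G\in\cB_0$, the flux of \Eq{Family} increases infinitely often along the Farey path to $\omega$.
\end{thm}

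The proof uses a Lyapunov--Schmidt reduction. Exponential bounds on $\DW$ near invariant curves, like \Eq{Tiny} below, are known in related settings \cite{MRT16}.

\begin{proof}
Let $s=p/q$ be on the path, so that $cq^{-2}\le|s-\omega|\le q^{-2}$ for a constant $c>0$. Write $x_t=\vartheta+ts+\eta_t$, where $\eta$ has period $q$ and mean zero, and put $v_t=x_{t+1}-x_t$. Up to a constant, the action is
\beq{SplitAction}
	\tfrac12\sum(v_t-s)^2+U,\qquad U=\sum w(v_t)G(x_t).
\eeq
Fix $\vartheta$ and minimize over $\eta$. Since $\sum v_t=p$, replacing $s$ by $\omega$ in the first sum also changes it only by a constant. Moreover, $|wG|\le\frac14(v-\omega)^2$. Comparison with $\eta=0$ shows that a minimizer has $\sum(v_t-\omega)^2\le3q^{-3}$. Thus $U=O(q^{-6})$ both at the minimizer and at $\eta=0$. A second comparison gives $\sum(v_t-s)^2=O(q^{-6})$, whence $\|\eta\|_\infty=O(q^{-5/2})$.

On the ball $\|\eta\|_\infty\le q^{-2}$, the gradient of $U$ is $O(q^{-6})$ and its Hessian is $O(q^{-4})$, in sup norms. The inverse of the discrete Laplacian on sequences of mean zero has norm $O(q^2)$. For large $q$, the stationarity equation for $\eta$ is therefore a contraction on this ball. The minimizer $\eta(\vartheta)$ is its unique fixed point; it is continuous in $\vartheta$, and $\|\eta\|_\infty=O(q^{-4})$ uniformly on $\cB_0$.

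Let $\Psi^G_s(\vartheta)$ be the minimum value of \Eq{SplitAction}. A path from $x$ to $x+1$ meets every value of $\vartheta$ modulo one, and the minimizers themselves form such a path. Hence the flux is the oscillation
\[
	\DW_G(s)=\max\Psi^G_s-\min\Psi^G_s .
\]
The function $\Psi_s^G$ has periods $1$ and $s$, so it has period $1/q$.

Suppose that $G$ is a trigonometric polynomial. For large $q$ the same contraction works for $|\mathrm{Im}\,\vartheta|\le4$, and $\Psi^G_s$ is analytic and bounded by one there. Its Fourier series gives
\beq{Tiny}
	\DW_G(s)=O(e^{-8\pi q}).
\eeq
Let $d$ follow $s$ on the path, so that $q<q_d\le2q$. Put
\[
	\tilde G=G+\zeta\cos(2\pi q_dx),\qquad\zeta=e^{-3\pi q_d}.
\]
Then $\tilde G\to G$ in $\cB$ as $q\to\infty$. For $\nu\in\{s,d\}$, the difference $\Psi^{\tilde G}_\nu-\Psi^G_\nu$ lies between the values of the added action at the two minimizers. Both have $\eta=O(q^{-4})$, so that $w(v_t)=w(\nu)(1+O(q^{-2}))$ and
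\[
	\Psi^{\tilde G}_\nu-\Psi^G_\nu
	=\zeta w(\nu)\Big[\sum_{t=0}^{q_\nu-1}\cos 2\pi q_d(\vartheta+t\nu)+O(q^{-1})\Big].
\]
The sum is $q_d\cos(2\pi q_d\vartheta)$ for $\nu=d$ and zero for $\nu=s$. Both $w(s)$ and $w(d)$ are of exact order $q^{-8}$, and by \Eq{Tiny} the fluxes of $G$ are $O(e^{-4\pi q_d})$. Thus $\DW_{\tilde G}(d)$ is of exact order $\zeta q^{-7}$, while $\DW_{\tilde G}(s)=O(\zeta q^{-9})$.

For any $N$, consider the set of $G$ whose flux increases at some step of the path beyond the $N$th. It is open, because each $\DW_G(s)$ is continuous in $G$. We have just shown that its closure contains the trigonometric polynomials in $\cB_0$, so it is dense. The intersection of these sets over $N$ is residual.
\end{proof}

\section{What Remains}\label{sec:Conclusion}

The Farey rule holds on the whole tree for deep single wells, and deep in the tree near any hyperbolic cantorus with one family of gaps. It is not a consequence of analyticity. Nor does the rule imply that some cantorus minimizes the flux, as \Thm{Cantori} shows.

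The threshold $k=6$ comes from our estimates, and we have no reason to think it sharp. Our method does not reach the critical parameter $k\approx0.9716$, at which the fluxes displayed in \cite{Meiss15} were computed. In view of \Sec{Analytic}, a proof there would have to use more about the standard map than its analyticity.

\begin{prob}[Smaller Parameters]
Does the standard map satisfy \Eq{Monotone} for every $k>0$? What is the least $k$ beyond which no cantorus is a local minimum of $\DW$?
\end{prob}

\begin{thebibliography}{MRT16}

\bibitem[AA90]{AA90} S.~Aubry and G.~Abramovici. Chaotic trajectories in the standard map: the concept of anti-integrability. \textit{Physica D} 43:199--219, 1990.

\bibitem[ALD83]{ALD83} S.~Aubry and P.~Y. Le~Daeron. The discrete Frenkel--Kontorova model and its extensions. I. \textit{Physica D} 8:381--422, 1983.

\bibitem[AMB92]{AMB92} S.~Aubry, R.~S. MacKay, and C.~Baesens. Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models. \textit{Physica D} 56:123--134, 1992.

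\bibitem[Ang88]{Angenent88} S.~B. Angenent. The periodic orbits of an area preserving twist map. \textit{Comm. Math. Phys.} 115:353--374, 1988.

\bibitem[Ban88]{Bangert88} V.~Bangert. Mather sets for twist maps and geodesics on tori. \textit{Dynamics Reported} 1:1--56, 1988.

\bibitem[BK84]{BK84} D.~Bensimon and L.~P. Kadanoff. Extended chaos and disappearance of KAM trajectories. \textit{Physica D} 13:82--89, 1984.

\bibitem[BM93]{BM93} C.~Baesens and R.~S. MacKay. Cantori for multiharmonic maps. \textit{Physica D} 69:59--76, 1993.

\bibitem[CM89]{CM89} Q.~Chen and J.~D. Meiss. Flux, resonances and the devil's staircase for the sawtooth map. \textit{Nonlinearity} 2:347--356, 1989.

\bibitem[CMP87]{CMP87} Q.~Chen, J.~D. Meiss, and I.~C. Percival. Orbit extension method for finding unstable orbits. \textit{Physica D} 29:143--154, 1987.

\bibitem[DMS84]{DMS84} S.~Demko, W.~F. Moss, and P.~W. Smith. Decay rates for inverses of band matrices. \textit{Math. Comp.} 43:491--499, 1984.

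\bibitem[Gol92]{Gole92} C.~Gol\'e. Ghost circles for twist maps. \textit{J. Differential Equations} 97:140--173, 1992.

\bibitem[Gor85]{Goroff85} D.~L. Goroff. Hyperbolic sets for twist maps. \textit{Ergodic Theory Dynam. Systems} 5:337--339, 1985.

\bibitem[Mac83]{MacKay83} R.~S. MacKay. A renormalisation approach to invariant circles in area-preserving maps. \textit{Physica D} 7:283--300, 1983.

\bibitem[Mac24]{MacKay24} R.~S. MacKay. Surfaces of locally minimal flux. In \textit{Hamiltonian Systems}, MSRI Publications 72, 2024.

\bibitem[Mat86]{Mather86} J.~N. Mather. A criterion for the non-existence of invariant circles. \textit{Publ. Math. IH\'ES} 63:153--204, 1986.

\bibitem[Mat87]{Mather87} J.~N. Mather. Modulus of continuity for Peierls's barrier. In \textit{Periodic Solutions of Hamiltonian Systems and Related Topics}, pages 177--202. Reidel, 1987.

\bibitem[Mei92]{Meiss92} J.~D. Meiss. Symplectic maps, variational principles, and transport. \textit{Rev. Mod. Phys.} 64:795--848, 1992.

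\bibitem[Mei15]{Meiss15} J.~D. Meiss. Thirty years of turnstiles and transport. \textit{Chaos} 25:097602, 2015.

\bibitem[MMP84]{MMP84} R.~S. MacKay, J.~D. Meiss, and I.~C. Percival. Transport in Hamiltonian systems. \textit{Physica D} 13:55--81, 1984.

\bibitem[MR13]{MR13} B.~Mramor and B.~Rink. Continuity of the Peierls barrier and robustness of laminations. arXiv:1308.3073, 2013.

\bibitem[MRT16]{MRT16} P.~Mart\'{\i}n, R.~Ram\'{\i}rez-Ros, and A.~Tamarit-Sariol. On the length and area spectrum of analytic convex domains. \textit{Nonlinearity} 29:198--231, 2016.

\bibitem[Pol88]{Pol88} L.~V. Polterovich. On transport in dynamical systems. \textit{Russian Math. Surveys} 43, 1988.

\bibitem[SX26]{SX26} T.~Shi and J.~Xue. On Aubry's completeness conjecture. arXiv:2605.00305, 2026.

\end{thebibliography}

\end{document}
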